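\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vn}{\vc{n}}
\newcommand{\vh}{\vc{h}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Curl}{{\rm curl}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dS}{\,{\rm d}S_x}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
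\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\ep}{\varepsilon}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tp}{\tilde p}


\begin{document}

\title{A sharp flux condition for globally bounded trajectories of the barotropic Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a viscous barotropic fluid with a hard--sphere pressure law that flows through a bounded domain. Suppose that the boundary is connected and the pressure blows up like $(\Ov{\vr}-\vr)^{-\beta}$, $\beta>3$. We show that all trajectories enter a bounded absorbing set if the prescribed influx of mass is smaller than the largest possible outflux, and that no trajectory stays bounded otherwise. The net outflux of volume may be zero or negative. If the boundary has several components, the same balance, taken componentwise, replaces Leray's zero flux condition.
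\end{abstract}

\section{Introduction}
\label{I}

Statistical theories of turbulence presuppose that a fluid kept in motion by its surroundings settles in a bounded part of the phase space. This is far from obvious for a compressible fluid driven through the boundary, which supplies both mass and energy. We examine the question for the barotropic Navier--Stokes system in a bounded domain $\Omega\subset R^d$, $d=2,3$:
\begin{equation}\label{i1}
\begin{split}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)&=\Div\mathbb{S}(\Ds\vu)+\vr\vc{g}.
\end{split}
\end{equation}
Here $\Ds\vu$ is the symmetric part of $\Grad\vu$, and
\[
\mathbb{S}(\Ds\vu)=2\mu\Big(\Ds\vu-\frac1d\Div\vu\,\mathbb{I}\Big)+\lambda\Div\vu\,\mathbb{I},\qquad\mu>0,\ \lambda\geq0 .
\]
With $\vn$ the outer normal, the boundary conditions are
\begin{equation}\label{i2}
\vu|_{\partial\Omega}=\vu_b,\qquad\vr|_{\Gin}=\vr_b,\qquad\Gin=\{x\in\partial\Omega\ |\ \vu_b\cdot\vn<0\}.
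\end{equation}
The pressure obeys a hard--sphere equation of state,
\begin{equation}\label{HS}
p\in C^1[0,\Ov{\vr}),\qquad p(0)=0,\qquad p'>0\ \mbox{in}\ (0,\Ov{\vr}),\qquad\lim_{\vr\to\Ov{\vr}-}p(\vr)=\infty .
\end{equation}
The energy density is $\frac12\vr|\vu|^2+P(\vr)$, where $P'(\vr)\vr-P(\vr)=p(\vr)$. We ask when the total energy of all solutions is eventually bounded by one constant. The role of such bounds in the construction of stationary statistical solutions is explained by Fanelli, Feireisl and Hofmanov\'a \cite{FFH}.

Absorbing sets for the no--slip problem go back to Feireisl and Petzeltov\'a \cite{FP}. For \eqref{i1}--\eqref{HS}, the known results are stated in terms of the fluxes of volume through the components $\Gamma_0,\dots,\Gamma_N$ of $\partial\Omega$, with $\Gamma_0$ the outer one:
\[
F_i=\int_{\Gamma_i}\vu_b\cdot\vn\dS,\qquad F=\sum_{i=0}^NF_i .
\]
Stationary solutions were studied by Feireisl and Novotn\'y \cite{FN}. Under growth hypotheses on $p$, global weak solutions were constructed by Choe, Novotn\'y and Yang \cite{CNY} for $F>0$. Pokorn\'y, Wr\'oblewska-Kami\'nska and Zatorska \cite{PWZ} included $F=0$ and pointed out that negative flux is an open problem. The work closest to ours is that of B\v rezina, Feireisl and Novotn\'y \cite{BFN}, who obtained a bounded absorbing set if
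\begin{equation}\label{i3}
F_0>0,\qquad F_1=\dots=F_N=0 .
\end{equation}
More generally, they allow $\vu_b$ to be the sum of a curl and a field with $\Ds\geq0$ whose divergence is positive somewhere. Abbatiello and Feireisl \cite{AF} use the same hypothesis for time periodic flows. It always forces $F>0$.

Our goal is to show that the relevant quantities are not the $F_i$ but
\begin{equation}\label{i4}
K_i=\int_{\Gamma_i}\Big([\vu_b\cdot\vn]^+-\frac{\vr_b}{\Ov{\vr}}\,[\vu_b\cdot\vn]^-\Big)\dS\ \geq F_i,\qquad K=\sum_{i=0}^NK_i ,
\end{equation}
where $z^\pm=\max\{\pm z,0\}$. The number $\Ov{\vr}K$ is the largest possible outflux of mass minus the prescribed influx. Let $\vu_b\cdot\vn\not\equiv0$, and suppose that
\begin{equation}\label{GR}
p'(\vr)\leq c\,(1+p(\vr))^\alpha\quad\mbox{for some}\ 1<\alpha<\frac43 .
\end{equation}
This holds for $p=\vr^\gamma(\Ov{\vr}-\vr)^{-\beta}$ with $\gamma\geq1$, $\beta>3$. We prove the following.
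\begin{itemize}
\item If $K\leq0$, no solution is globally bounded.
\item If $K>0$ and $\partial\Omega$ is connected, there is a bounded absorbing set, whatever the viscosity and the size of the data.
\item In a general domain, $K>0$ suffices if all $K_i$ are non--negative, or if the negative ones are small compared with the viscosity.
\item Without \eqref{GR}, the last statement holds with $F_i$ in place of $K_i$, and $F=0$ is allowed. This already contains \eqref{i3}.
\end{itemize}
We do not show that $K>0$ suffices for every domain and every law \eqref{HS}. What remains open is described in Section \ref{C}.

The mechanism is the following. If the pressure $q$ near $\Gin$ is large, the incoming fluid is compressed from $\vr_b$ almost to $\Ov{\vr}$ in a layer of thickness of order $1/q$. This layer dissipates energy at the rate $q(1-\vr_b/\Ov{\vr})|\vu_b\cdot\vn|$ per unit area, which turns $F_i$ into $K_i$ in the energy balance. We prove a lower bound of this form, with the exact constant, for arbitrary weak solutions. The proof combines a stopping time argument on the boundary with a blow--up to a congested Stokes flow, and uses the effective viscous flux identity of Lions \cite{LI}. Congested limits were studied by Lions and Masmoudi \cite{LM}, and a selection of local scales at the boundary is used for incompressible flows by Vasseur and Yang \cite{VY}. As in \cite{BFN}, the convective term is controlled by Hopf's cut--off and Hardy's inequality.

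The results are stated in Section \ref{M}. Section \ref{B} contains the energy and pressure estimates, and Section \ref{E} the extension of the boundary velocity. The inflow layer is analyzed in Section \ref{L}, and the absorbing set is obtained in Section \ref{S}. Section \ref{C} deals with the case $K\leq0$ and with open questions.

\section{Preliminaries, main results}
\label{M}

Throughout, $\Omega$ is of class $C^\infty$, $p$ satisfies \eqref{HS}, and
\[
\vu_b\in C^2_c(R^d;R^d),\quad\vr_b\in C^1_c(R^d),\quad\vr_b>0\ \mbox{on}\ \Gin,\quad\sup_{\Gin}\vr_b<\Ov{\vr},\quad\vc{g}\in L^\infty((0,\infty)\times\Omega;R^d).
\]
We write $\vv=\vu-\vu_b$. The potential $P$ equals $\vr\int_{\Ov{\vr}/2}^\vr p(z)z^{-2}\,{\rm d}z$ up to a linear function. It is convex and bounded below, and $|P|\leq c(1+p)$.

\subsection{Global--in--time weak solutions}

\begin{Definition}[Global weak solution]\label{D1}
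A pair $(\vr,\vu)$ is a \emph{global weak solution} of \eqref{i1}, \eqref{i2} if the following holds.
\begin{itemize}
\item We have $0\leq\vr\leq\Ov{\vr}$, the functions $\vr$, $\vr\vu$ are weakly continuous from $(0,\infty)$ to $L^1(\Omega)$, and
\[
\vv\in L^2_{\rm loc}((0,\infty);W^{1,2}_0(\Omega;R^d)),\qquad p(\vr)\in L^1_{\rm loc}((0,\infty);L^1(\Omega)).
\]
\item For all $\varphi\in C^1_c((0,\infty)\times(\Omega\cup\Gin))$,
\begin{equation}\label{M1}
\int_0^\infty\!\!\intO{\big[\vr\partial_t\varphi+\vr\vu\cdot\Grad\varphi\big]}\dt=\int_0^\infty\!\!\int_{\Gin}\varphi\vr_b\vu_b\cdot\vn\dS\dt .
\end{equation}
\item For all $\bfphi\in C^1_c((0,\infty)\times\Omega;R^d)$ we have $\TT[\bfphi]=0$, where
\begin{equation}\label{M2}
\TT[\bfphi]=\int_0^\infty\!\!\intO{\Big[\vr\vu\cdot\partial_t\bfphi+\big(\vr\vu\otimes\vu+p(\vr)\mathbb{I}-\mathbb{S}(\Ds\vu)\big):\Grad\bfphi+\vr\vc{g}\cdot\bfphi\Big]}\dt .
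\end{equation}
\item In the sense of distributions on $(0,\infty)$,
\begin{equation}\label{M3}
\begin{split}
&\frac{\rm d}{{\rm d}t}\intO{\Big[\frac12\vr|\vv|^2+P(\vr)\Big]}+\intO{\mathbb{S}(\Ds\vu):\Ds\vu}\\
&\quad\leq\intO{\Big[\big(\mathbb{S}(\Ds\vu)-\vr\vu\otimes\vu-p(\vr)\mathbb{I}\big):\Grad\vu_b+\frac12\vr\vu\cdot\Grad|\vu_b|^2+\vr\vc{g}\cdot\vv\Big]}+c_0 .
\end{split}
\end{equation}
\end{itemize}
\end{Definition}

Here $c_0$ is a fixed constant whose value is irrelevant. The choice $c_0=-\int_{\Gin}P(\vr_b)\vu_b\cdot\vn\dS$ gives the class of solutions considered in \cite{BFN}. At an individual time, the energy is understood as a convex lower semicontinuous function of $(\vr,\vr\vu)$.

\begin{Lemma}[Renormalization]\label{L0}
For $b\in C^1[0,\Ov{\vr}]$ and $\varphi$ as in \eqref{M1},
\[
\int_0^\infty\!\!\intO{\Big[b(\vr)(\partial_t\varphi+\vu\cdot\Grad\varphi)+\big(b(\vr)-\vr b'(\vr)\big)\varphi\,\Div\vu\Big]}\dt=\int_0^\infty\!\!\int_{\Gin}\varphi\,b(\vr_b)\vu_b\cdot\vn\dS\dt .
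\]
\end{Lemma}

\begin{proof}
In the interior this is the lemma of DiPerna and Lions \cite{DL}, as $\vr$ is bounded. Near a point of $\Gin$ we follow \cite{CJN}. Since $\vu_b$ is transversal there, the method of characteristics yields a $C^1$ solution of $\Div(\vr\vu_b)=0$ outside $\Omega$ with boundary value $\vr_b$. Extended by this function and by $\vu_b$, the pair $(\vr,\vu)$ solves the equation of continuity in a full neighborhood of the point. Apply \cite{DL} there and subtract the classical identity valid outside $\Omega$.
\end{proof}

\subsection{Geometry of the physical space}

Let $\Omega_i$ be the bounded domain enclosed by $\Gamma_i$. For a vector field $\vh$, let $\Lambda_\vh(x)\geq0$ be the negative part of the smallest eigenvalue of $\Ds\vh(x)$.

\begin{Definition}[Admissible fluxes]\label{D2}
A vector $(A_0,\dots,A_N)$ is \emph{admissible} if there are $\vh\in C^2(\Ov{\Omega};R^d)$ and $0<\vartheta<1$ such that
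\begin{equation}\label{M4}
\Div\vh\geq0,\qquad\int_{\Gamma_i}\vh\cdot\vn\dS\leq A_i,\qquad\Ov{\vr}\intO{\Lambda_\vh|\vw|^2}\leq\vartheta\intO{\mathbb{S}(\Ds\vw):\Ds\vw}
\end{equation}
for $i=0,\dots,N$ and all $\vw\in W^{1,2}_0(\Omega;R^d)$.
\end{Definition}

Conditions of this variational kind are familiar from the steady incompressible problem, cf. Kozono and Yanagisawa \cite{KY}. Note that the fluxes of $\vh$ are only bounded from above.

\begin{Lemma}\label{L1}
Each of the following conditions implies that $(A_0,\dots,A_N)$ is admissible:
\begin{enumerate}[(a)]
\item $A_i\geq0$ for all $i$;
\item $A_0\geq s|\Omega_0|$ and $A_i\geq-s|\Omega_i|$, $i\geq1$, for some $s\geq0$;
\item $\sum A_i\geq0$ and $\Ov{\vr}\sum A_i^-\leq c_\Omega\,\mu$, where $c_\Omega>0$ depends only on $\Omega$.
\end{enumerate}
If $(A_0,\dots,A_N)$ is admissible and $\sum A_i>0$, then $\vh$ can be chosen with $\Div\vh>0$ in $\Ov{\Omega}$ and $\int_{\Gamma_i}\vh\cdot\vn\dS<A_i$ for all $i$.
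\end{Lemma}

\begin{proof}
Take $\vh=0$ in (a) and $\vh=sx/d$ in (b). In (c) there are $A_i'\leq A_i$ with $\sum A_i'=0$ and $\sum|A_i'|=2\sum A_i^-$. Let $\vh$ be the gradient of a harmonic function with normal derivative $A_i'/|\Gamma_i|$ on $\Gamma_i$. Then $|\Grad\vh|\leq c(\Omega)\sum A_i^-$, and \eqref{M4} follows from Poincar\'e's inequality.

For the last claim, a Neumann problem provides a smooth $\vh_1$ with constant positive divergence and fluxes $A_i-\ep$, where $\ep>0$ is small. Since $\Lambda_\vh$ is convex in $\vh$, the field $(1-s)\vh+s\vh_1$ will do for small $s>0$.
\end{proof}

\subsection{Main results}

\begin{Theorem}[Bounded absorbing set]\label{T1}
Let $\vu_b\cdot\vn\not\equiv0$ on $\partial\Omega$, and assume one of the following:
\begin{enumerate}[(A)]
\item $p$ satisfies \eqref{GR}, $K>0$, and $(K_0,\dots,K_N)$ is admissible;
\item $(F_0,\dots,F_N)$ is admissible.
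\end{enumerate}
Then there is a constant $\mathcal{E}_\infty$ such that every global weak solution satisfies
\begin{equation}\label{M5}
\limsup_{t\to\infty}\intO{\Big[\frac12\vr|\vu|^2+P(\vr)\Big](t,\cdot)}\leq\mathcal{E}_\infty,
\end{equation}
\begin{equation}\label{M6}
\limsup_{T\to\infty}\int_T^{T+1}\Big[\|\vu\|^2_{W^{1,2}(\Omega)}+\intO{p(\vr)}\Big]\dt\leq\mathcal{E}_\infty .
\end{equation}
\end{Theorem}

By Lemma \ref{L1}(a), the main theorem of \cite{BFN} is a special case of (B).

\begin{Theorem}[Necessity of $K>0$]\label{T2}
If $K<0$, there is no global weak solution. If $K=0$, $\vu_b\cdot\vn\not\equiv0$, and \eqref{GR} holds, then every global weak solution satisfies
\[
\lim_{T\to\infty}\frac1T\int_1^T\Big[\|\vu\|^2_{W^{1,2}(\Omega)}+\intO{p(\vr)}\Big]\dt=\infty .
\]
\end{Theorem}

\begin{Corollary}[Sharp criterion]
Let $\partial\Omega$ be connected, let $\vu_b\cdot\vn\not\equiv0$, and let $p$ satisfy \eqref{GR}. If
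\[
\int_{\Gin}\vr_b\,|\vu_b\cdot\vn|\dS<\Ov{\vr}\int_{\partial\Omega\setminus\Gin}\vu_b\cdot\vn\dS ,
\]
then all global weak solutions satisfy \eqref{M5}, \eqref{M6} with the same $\mathcal{E}_\infty$. Otherwise none of them satisfies \eqref{M6} with any finite constant.
\end{Corollary}

By Lemma \ref{L1}(c), the same criterion is valid in an arbitrary domain once $\mu$ is large enough. In the excluded case $\vu_b\cdot\vn\equiv0$ the mass is conserved; see \cite[Section 6]{BFN}.

\section{Energy and pressure estimates}
\label{B}

Dividing $\vr,\vr_b,p,\mu,\lambda$ by $\Ov{\vr}$, we assume from now on that $\Ov{\vr}=1$. Constants $c$ may depend on the data but never on the solution. We put $y={\rm dist}(x,\partial\Omega)$ and $\vn=-\Grad y$ near $\partial\Omega$.

\subsection{Energy inequality}

The expression \eqref{M2} makes sense for all Lipschitz fields $\bfphi$ with compact support in $(0,\infty)\times\Ov{\Omega}$. If $\bfphi$ vanishes on $\partial\Omega$, cutting it off at distance $\ep$ from the boundary keeps its derivatives bounded. Dominated convergence then gives $\TT[\bfphi]=0$. Hence
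\[
\TT[\bfphi]\ \mbox{depends only on the boundary values of}\ \bfphi .
\]
It represents the work of the normal stress at the boundary. By mollification, $\TT[\bfphi]=0$ also for compactly supported $\bfphi\in L^\infty(W^{1,2})$ with $\partial_t\bfphi\in L^2$ and $\Div\bfphi\in L^\infty$.

Set
\[
\nu=\lambda+2\mu\frac{d-1}{d}\geq\mu,\qquad e(\vv)=\mu|\Grad\vv|^2+(\nu-\mu)|\Div\vv|^2 .
\]
Then $\intO{\mathbb{S}(\Ds\vw):\Ds\vw}=\intO{e(\vw)}$ for $\vw\in W^{1,2}_0$. Comparing \eqref{M3} with \eqref{M2}, we get, for Lipschitz $\psi\geq0$ with compact support in $(0,\infty)$,
\begin{equation}\label{B1}
\begin{split}
-\int\psi'\intO{\Big[\frac12\vr|\vu|^2+P(\vr)+\frac12\vr|\vu_b|^2\Big]}\dt&+\int\psi\intO{e(\vv)}\dt+\TT[\psi\vu_b]\\
&\leq c\int\psi\big(1+\|\Grad\vv\|_{L^2}\big)\dt .
\end{split}
\end{equation}

\subsection{Pressure estimates}

We use two standard facts, see \cite[Chapter III]{GA} and \cite{GHH}. On a smooth bounded domain $G$, the Bogovskii operator $\mathcal{B}$ maps $L^2$ functions with zero mean to $W^{1,2}_0(G;R^d)$, and
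\begin{equation}\label{B2}
\Div\mathcal{B}[f]=f,\qquad\|\Grad\mathcal{B}[f]\|_{L^2}\leq c\|f\|_{L^2},\qquad\|\mathcal{B}[\Div\vc{f}]\|_{L^2}\leq c\|\vc{f}\|_{L^2}.
\end{equation}
The last bound holds for $\vc{f}$ compactly supported in $G$, and the constants are invariant under dilations. Secondly, by Ne\v cas' inequality, the $L^2$ distance of a function from its mean is bounded by the $W^{-1,2}$ norm of its gradient. The constant is uniform for domains star--shaped with respect to a ball of comparable diameter.

For $x_0\in\partial\Omega$ and small $s$, the set $\Omega(x_0,s)=\Omega\cap B(x_0,s)$ is such a domain. Let $q_s(t)$ be the mean of $p(\vr)$ over $\Omega(x_0,s)$, and put
\[
A_s(t)=s^{-d}\int_{\Omega(x_0,s)}|\Grad\vv|^2\dx+s^{-2},\qquad
\RR_s[\psi]=\int\Big[\big(|\psi|+s^2|\psi'|\big)A_s^{1/2}+s^2|\psi|A_s\Big]\dt .
\]

\begin{Lemma}\label{L2}
Let $\psi$ be Lipschitz with compact support in $(0,\infty)$, and let $s$ be small. Then
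\begin{equation}\label{B3}
\Big\|\int\psi\,\big(p(\vr)-q_s\big)\dt\Big\|_{L^2(\Omega(x_0,s))}\leq c\,s^{d/2}\RR_s[\psi].
\end{equation}
If $\chi$ is supported in $B(x_0,s)$ and $|\chi|+s|\Grad\chi|\leq c$, then
\begin{equation}\label{B4}
\Big|\TT[\psi\chi\vn]-\int\psi q_s\dt\int_{\partial\Omega}\chi\dS\Big|\leq c\,s^{d-1}\RR_s[\psi].
\end{equation}
\end{Lemma}

\begin{proof}
Since $\vv$ vanishes on $\partial\Omega$, the Poincar\'e and Sobolev inequalities on $\Omega(x_0,s)$ give
\begin{equation}\label{B5}
\|\Grad\vu\|_{L^2}+s^{-1}\|\vu\|_{L^2}\leq c\,s^{d/2}A_s^{1/2},\qquad\|\vu\|_{L^4}^2\leq c\,s^{d/2+2}A_s .
\end{equation}
Let $\vw$ be supported in $B(x_0,s)$, with $\|\Grad\vw\|_{L^2}+s^{-1}\|\vw\|_{L^2}\leq1$. By \eqref{B5}, all terms of $\TT[\psi\vw]$ except the one with the pressure are bounded by $cs^{d/2}\RR_s[\psi]$. Taking $\vw\in C^\infty_c(\Omega(x_0,s))$, we obtain \eqref{B3} from Ne\v cas' inequality. Taking a multiple of $\chi\vn$ and using \eqref{B3} in the pressure term, we obtain \eqref{B4}.
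\end{proof}

\section{Extending boundary vector fields}
\label{E}

A flux directed out of $\Omega$ is harmless, as it can be absorbed in a thin layer by a field with non--negative divergence.

\begin{Lemma}\label{L3}
Let $\vh\in C^2(\Ov{\Omega};R^d)$, and let $a\geq0$ be a Lipschitz function on $\partial\Omega$ such that
\begin{equation}\label{E1}
\int_{\Gamma_i}\vh\cdot\vn\dS\leq F_i+\int_{\Gamma_i}a\dS,\qquad i=0,\dots,N,
\end{equation}
with strict inequality unless $a=0$ on $\Gamma_i$. For every $\ep>0$ there is a Lipschitz field $\vc{U}$ with
\[
\vc{U}|_{\partial\Omega}=\vu_b+a\vn,\qquad\Div\vc{U}\geq\Div\vh,\qquad|\Grad(\vc{U}-\vh)|\leq\ep y^{-2}.
\]
\end{Lemma}

\begin{proof}
By \eqref{E1} there is a smooth $a_0\leq a$ such that $\vw=\vu_b-\vh+a_0\vn$ has zero flux through each $\Gamma_i$. Solve the Laplace--Beltrami equation $\Delta_{\partial\Omega}f=\vw\cdot\vn$ and define the tangential fields
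\[
\vc{t}_0=\nabla_{\partial\Omega}f,\qquad\vc{t}_1=\vw-(\vw\cdot\vn)\vn-(\vc{t}_0\cdot\Grad)\vn+\vc{t}_0\,\Div\vn .
\]
Both are $C^2$ by Schauder's estimates. Extend $\vc{t}_0,\vc{t}_1,a,a_0$ constantly along normals, and put $\vc{t}=\vc{t}_0+y\vc{t}_1$ and $\mathbb{A}=\vn\otimes\vc{t}-\vc{t}\otimes\vn$. On $\partial\Omega$,
\[
\Div\mathbb{A}=(\Delta_{\partial\Omega}f)\vn+(\vc{t}_0\cdot\Grad)\vn-\vc{t}_0\,\Div\vn+\vc{t}_1=\vw .
\]
Let $\omega_s$ be Hopf's cut--off \cite[Lemma III.6.2]{GA}: $0\leq\omega_s\leq1$, $\omega_s=1$ near $0$, $\omega_s(y)=0$ for $y\geq s$, and $y|\omega_s'|+y^2|\omega_s''|\leq cs$. Set
\[
\vc{U}=\vh+\Div\big(\omega_s(y)\mathbb{A}\big)+(a-a_0)(1-y/s)^+\vn .
\]
The second term is solenoidal because $\mathbb{A}$ is skew. For $y<s$, the third has divergence $(a-a_0)(1/s+(1-y/s)\Div\vn)$, which is non--negative for small $s$. The gradients of both are bounded by $csy^{-2}$.
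\end{proof}

We now write $\TT[\psi\vu_b]=\TT[\psi\vc{U}]-\TT[\psi a\vn]$ in \eqref{B1}. In $\TT[\psi\vc{U}]$, the part $\vr\vv\otimes\vv:\Grad(\vc{U}-\vh)$ is small by Hardy's inequality $\|\vv/y\|_{L^2}\leq c\|\Grad\vv\|_{L^2}$. The terms linear in $\vv$ are handled by Young's inequality. Thus for any $\ep>0$ we can fix $\vc{U}$ so that
\begin{equation}\label{E2}
\begin{split}
-\int\psi'\LL\dt+\int\psi\intO{\Big[e(\vv)-\Lambda_\vh|\vv|^2-\ep|\Grad\vv|^2+p(\vr)\Div\vh\Big]}\dt&\\
\leq\TT[\psi a\vn]+c(\ep)\int\psi\dt&,
\end{split}
\end{equation}
where
\[
\LL(t)=\intO{\Big[\frac12\vr|\vu|^2-\vr\vu\cdot\vc{U}+P(\vr)+\frac12\vr|\vu_b|^2\Big]}+{\rm const}.
\]
We choose the constant so large that
\begin{equation}\label{E3}
\intO{\Big[\frac14\vr|\vu|^2+|P(\vr)|\Big]}\leq\LL\leq cY,\qquad Y(t)=1+\|\Grad\vv\|_{L^2}^2+\intO{p(\vr)}.
\end{equation}

\section{The inflow boundary layer}
\label{L}

In this section \eqref{GR} is assumed. We estimate $\TT[\psi a\vn]$ by the dissipation when $a$ is smaller than
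\[
j=(1-\vr_b)[\vu_b\cdot\vn]^- .
\]
Note that $K_i=F_i+\int_{\Gamma_i}j\dS$.

\subsection{Local form of the estimate}

Fix $\kappa\leq1/10$ such that $1/\kappa$ is a positive integer and $3\kappa<4-3\alpha$. Put $\delta=\kappa/4$. Let $L$ be a large integer, specified below, for which $L^\kappa$ is an integer. Set
\[
\ell_k=L^{-k},\qquad\tau_k=\ell_k^{3-3\kappa},\qquad H(z)=(1-|z|)^+ .
\]
A \emph{patch} is a compact set $\Sigma\subset\Gin$ near which, after a rigid motion, $\Omega=\{x^d>\gamma(x')\}$ with $|\nabla\gamma|\leq1$. Fix a patch and a \emph{constant} $0<a<\min_\Sigma j$.

A \emph{cell} of generation $k$ is given by its center $(t_0,x_0)$, with $x_0\in\partial\Omega$ near $\Sigma$. Writing $\ell=\ell_k$ and $\tau=\tau_k$, we associate with it the weight $\phi=\psi\chi$, where
\[
\psi(t)=H\Big(\frac{t-t_0}{\tau}\Big),\qquad\chi(x)=H\Big(\frac{x^d-\gamma(x')}{\ell}\Big)\prod_{i<d}H\Big(\frac{x^i-x_0^i}{\ell}\Big).
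\]
The function $\chi$ is supported in $B(x_0,3\ell)$. We also define
\[
m=\tau\ell^{d-1},\qquad D=\int_{|t-t_0|<3\tau}\int_{\Omega(x_0,8\ell)}|\Grad\vv|^2\dx\dt,
\]
\[
X=a\TT[\phi\vn]-\int\!\!\intO{\phi\,e(\vv)}\dt,\qquad\Theta=\ell^\delta D+\ell^{-3+2\kappa}m .
\]

\begin{Proposition}\label{P1}
There is $k_0$, independent of the solution, such that $X\leq\Theta$ for every cell of generation $k\geq k_0$ with center in $[2,\infty)\times\Sigma$.
\end{Proposition}

The proof occupies the rest of the section. We fix a compact neighborhood $\Sigma'$ of $\Sigma$ in $\Gin$ with $j_*=\min_{\Sigma'}j>a$. A cell is called \emph{bad} if $X>\Theta$.

\subsection{Stopping time argument}

Let $\psi^*(t)$ be the piecewise linear function equal to $1$ for $|t-t_0|\leq2\tau$ and to $0$ for $|t-t_0|\geq3\tau$. Young's inequality gives $\ell^2\tau^{-1}A_{8\ell}^{1/2}\leq\ell^{1+\kappa}A_{8\ell}+\ell^{-3+5\kappa}$. Hence
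\begin{equation}\label{L4}
\ell^{d-1}\big(\RR_{8\ell}[\psi]+\RR_{8\ell}[\psi^*]\big)\leq c\big(\ell^\kappa D+\ell^{-3+5\kappa}m\big)\leq c\,\ell^{\kappa/2}\Theta .
\end{equation}

For a positive integer $n$ we have $H(z)=\sum_iH(i/n)H(nz-i)$ and $H(nz)\leq H(z)$. We apply the identity in $t$ and $x'$, and the inequality in the vertical variable. This produces finitely many cells of generation $k+1$, the \emph{children}, with weights $\phi_i$ and coefficients $0<c_i\leq1$ such that
\[
\sum c_i\phi_i\leq\phi\ \mbox{in}\ \Omega,\qquad\sum c_i\phi_i=\phi\ \mbox{on}\ \partial\Omega,\qquad\sum c_im_i=m .
\]
Therefore $X\leq\sum c_iX_i$. The cylinders defining the $D_i$ lie in the one defining $D$, and they overlap at most $N_d$ times, where $N_d$ depends only on $d$. We fix $L$ so large that $N_dL^{-\delta}\leq1/2$. Then
\begin{equation}\label{L5}
\sum c_i\Theta_i\leq\frac12\Theta+L^3\ell^{-3+2\kappa}m .
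\end{equation}
If the generation is large, all descendants of a cell centered in $[2,\infty)\times\Sigma$ are centered in $[1,\infty)\times\Sigma'$.

\emph{There is no infinite chain of bad cells of large generation, each a child of the previous one.} To see this, put $\mathcal{Q}=\int\psi^*q_{8\ell}\dt$. In a bad cell, \eqref{B4} and \eqref{L4} give
\[
\Theta<a\TT[\phi\vn]\leq c\ell^{d-1}\mathcal{Q}+c\ell^{\kappa/2}\Theta .
\]
Hence $\Theta\leq c\ell^{d-1}\mathcal{Q}$, and in particular $\mathcal{Q}\geq\ell^{-\kappa}/c$. The function $\psi^*$ of a child is smaller than that of its parent. By \eqref{B3} and \eqref{L4}, the value $\mathcal{Q}'$ of a child of a bad cell therefore satisfies
\[
\mathcal{Q}'\leq\mathcal{Q}+c\RR_{8\ell}[\psi^*]\leq(1+c\ell^{\kappa/2})\mathcal{Q}.
\]
Along an infinite chain, $\mathcal{Q}$ would be both bounded and divergent.

Suppose that Proposition \ref{P1} fails. Then there is a sequence of solutions and of bad cells \emph{without bad children} such that $\ell\to0$. We omit the index, and $o(1)$ refers to this sequence. By \eqref{L5},
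\[
\Theta<X\leq\frac12\Theta+L^3\ell^{-3+2\kappa}m,\qquad\mbox{so that}\qquad\Theta<X\leq c\ell^{-3+2\kappa}m .
\]
This bounds $D$, and hence $\TT[\phi\vn]$, by $c\ell^{-3+2\kappa-\delta}m$. Define the mean boundary pressure $Q$ by
\[
\TT[\phi\vn]=Q\int\!\!\int_{\partial\Omega}\phi\dS\dt .
\]
The last integral is comparable with $m$, and $\Theta\leq cQm$. Using also \eqref{L4} and $X>0$, we conclude that
\begin{equation}\label{L6}
\frac1c\,\ell^{-3+2\kappa}\leq Q\leq c\,\ell^{-3+\kappa},\qquad D\leq c\,\ell^{-\delta}Qm,\qquad\RR_{8\ell}[\psi]+\RR_{8\ell}[\psi^*]=o(Q\tau),
\end{equation}
\begin{equation}\label{L7}
\int\!\!\intO{\phi\,e(\vv)}\dt\leq aQ\int\!\!\int_{\partial\Omega}\phi\dS\dt .
\end{equation}
We show that this is impossible.

\subsection{The pressure is almost constant}
\label{LP}

Put $\tp=p(\vr)/Q$. Let $B$ be the ball of radius $\ell$ centered at $x_0-4\ell\vn(x_0)$. Choose $\varphi\in C^\infty_c(B)$ with $\varphi\geq0$, $\int\varphi\dx=1$ and $\varphi+\ell|\Grad\varphi|\leq c\ell^{-d}$, and write $\langle f\rangle=\int\varphi f\dx$. Lemma \ref{L2} and \eqref{L6} yield
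\begin{equation}\label{L8}
\int\psi\langle\tp\rangle\dt=(1+o(1))\tau .
\end{equation}
We claim that
\begin{equation}\label{L9}
\int_{|t-t_0|<2\tau}|\langle\tp\rangle-1|\dt=o(\tau).
\end{equation}
This is the only step of the proof that uses \eqref{GR}.

Consider $b(\vr)=\tp/(1+\tp)$. By \eqref{GR}, $b\in C^1[0,1]$ and $0\leq b'\leq cQ^{\alpha-1}\leq c\ell^{3-3\alpha}$. Write $A=A_{8\ell}$. By \eqref{L6},
\[
\int_{|t-t_0|<3\tau}A\dt\leq c\,\ell^{-1-\delta}Q\tau\leq c\,\ell^{-4}\tau .
\]
Lemma \ref{L0} and \eqref{B5} give $|\frac{\rm d}{{\rm d}t}\langle b\rangle|\leq c\ell^{3-3\alpha}A^{1/2}$. Consequently,
\begin{equation}\label{L10}
\int_{|t-t_0|<3\tau}\Big|\frac{\rm d}{{\rm d}t}\langle b\rangle\Big|\dt\leq c\,\ell^{4-3\alpha-3\kappa}=o(1).
\end{equation}

Next we test the momentum equation with $\psi^*\mathcal{B}[f]$, where $f=\ell^{d-1}\varphi(b-\langle b\rangle)$ and $\mathcal{B}$ acts on $B$. We have $\|\Grad\mathcal{B}[f]\|_{L^2}\leq c\ell^{d/2-1}$ and
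\[
\partial_tf=\ell^{d-1}\Big[-\Div(\varphi b\vu)+b\vu\cdot\Grad\varphi+\varphi(b-\vr b')\Div\vu-\varphi\frac{\rm d}{{\rm d}t}\langle b\rangle\Big].
\]
Thus \eqref{B2} and \eqref{B5} imply $\|\mathcal{B}[\partial_tf]\|_{L^2}\leq c\ell^{3-3\alpha+d/2}A^{1/2}$, and
\[
\Big|\int\psi^*\int_B\vr\vu\cdot\mathcal{B}[\partial_tf]\dx\dt\Big|\leq c\,\ell^{4-3\alpha+d}\int\psi^*A\dt\leq c\,\ell^{4-3\alpha-\delta}Qm=o(Qm).
\]
As in Lemma \ref{L2}, the remaining terms without pressure are bounded by $c\ell^{d-1}\RR_{8\ell}[\psi^*]=o(Qm)$. With the measure ${\rm d}\sigma=\tau^{-1}\psi^*\varphi\dx\dt$, of total mass $5$, we obtain
\begin{equation}\label{L11}
\int\tp\,(b-\langle b\rangle)\,{\rm d}\sigma=o(1).
\end{equation}

By \eqref{L8} and Jensen's inequality, $\langle b\rangle\leq2/3$ on a set of times of positive measure in the support of $\psi$. By \eqref{L10}, there is then $p_*\in[0,2]$ such that $\langle b\rangle=p_*/(1+p_*)+o(1)$ uniformly for $|t-t_0|<3\tau$. We may replace $\tp$ by $\tp-p_*$ in \eqref{L11}. With $Z=\int|\tp-p_*|\,{\rm d}\sigma$, this gives
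\[
\int\frac{(\tp-p_*)^2}{(1+\tp)(1+p_*)}\,{\rm d}\sigma\leq o(1)(1+Z).
\]
Since $\int(1+\tp)\,{\rm d}\sigma\leq15+Z$, the Cauchy--Schwarz inequality yields $Z^2\leq o(1)(1+Z)^2$. Hence $Z\to0$. Now \eqref{L8} forces $p_*\to1$, and \eqref{L9} follows.

\subsection{Selection of a point}

Fix a large $R$ and put $r=R/Q$. The constants $c$ below do not depend on $R$. By \eqref{L6},
\begin{equation}\label{L12}
\ell^{-\delta}\big(r/\tau+(r/\ell)^\delta\big)=o(1).
\end{equation}
Let $H_d=\int_{R^{d-1}}H(|x'|)\,{\rm d}x'$. For $(t_1,x_1)$ with $x_1\in\partial\Omega$ and $\phi(t_1,x_1)>0$, define
\begin{align*}
I_1&=\frac1{H_dQr^d}\int\!\!\intO{H\Big(\frac{t-t_1}r\Big)H\Big(\frac{|x-x_1|}r\Big)e(\vv)}\dt,\\
I_2&=\frac1{Qr}\int_{|t-t_1|<2r}\int_{\Omega(x_0,8\ell)}\frac{r^\delta\,|\Grad\vv|^2}{(r+|x-x_1|)^{d-1+\delta}}\dx\dt,\\
I_3&=\frac1r\int_{|t-t_1|<2r}|\langle\tp\rangle-1|\dt .
\end{align*}
Let $\mathbb{E}$ be the average over $(t_1,x_1)$ with the weight $\phi$. We use Fubini's theorem, the asymptotic flatness of $\partial\Omega$, and the bound
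\[
\phi(t_1,x_1)\leq\phi(t,x)+c|t-t_1|/\tau+c|x-x_1|/\ell .
\]
Together with \eqref{L7} they give
\[
\mathbb{E}I_1\leq(1+o(1))a+c\,\frac r\tau\,\frac D{Qm},\qquad\mathbb{E}I_2\leq c+c\Big(\frac r\tau+\Big(\frac r\ell\Big)^\delta\Big)\frac D{Qm}.
\]
The terms containing $D$ tend to zero by \eqref{L6} and \eqref{L12}. Moreover, $\mathbb{E}I_3=o(1)$ by \eqref{L9}.

Fix $a<a'<j_*$. For a small $\theta>0$ independent of $R$, the average of $I_1+\theta I_2+\theta I_3/\mathbb{E}I_3$ is eventually less than $a'$. (The last term is omitted if $\mathbb{E}I_3=0$.) We may therefore choose $(t_1,x_1)$ so that
\begin{equation}\label{L13}
I_1\leq a',\qquad I_2\leq M,\qquad I_3=o(1),
\end{equation}
with $M\geq1$ \emph{independent of $R$}.

We now transfer \eqref{L9} to the scale $r$. Consider the nested sets $\Omega(x_1,s)$ with $s=2r,4r,\ldots\leq4\ell$, followed by $\Omega(x_0,8\ell)$ with $s=8\ell$. For each of them, $I_2\leq M$ implies
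\begin{equation}\label{L14}
\int_{|t-t_1|<2r}A_s\dt\leq cMQ\,(r/s)^{1-\delta}.
\end{equation}
Fix $\eta\in C^1_c(-2R,2R)$ and put $\psi_1(t)=\eta(Q(t-t_1))$. Consecutive sets have comparable volumes, so \eqref{B3} compares the corresponding means of $\int\psi_1p(\vr)\dt$. Summing up,
\begin{equation}\label{L15}
\Big\|\int\psi_1(p(\vr)-Q)\dt\Big\|_{L^2(\Omega(x_1,2r))}\leq c\,r^{d/2}\Big(\sum_s\RR_s[\psi_1]+R\,\|\eta\|_{L^\infty}I_3\Big).
\end{equation}
By \eqref{L14} and \eqref{L6}, the inertial parts of the sum vanish in the limit:
\[
\sum_ss^2\int\Big[|\psi_1'|A_s^{1/2}+|\psi_1|A_s\Big]\dt\leq c(\eta,R,M)\Big[\big(Q^{1+\delta}\ell^{3+\delta}\big)^{1/2}+Q^\delta\ell^{1+\delta}\Big]=o(1).
\]
In the variable $t'=Q(t-t_1)$, the remaining part equals $\int|\eta|W\,{\rm d}t'$ with $W=Q^{-1}\sum_sA_s^{1/2}$. By \eqref{L14},
\begin{equation}\label{L16}
\|W\|_{L^2(-2R,2R)}\leq c\sqrt M .
\end{equation}

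\subsection{Blow--up}

We pass to the variables $Q(t-t_1)$, $Q(x-x_1)$, rotated so that $\vn(x_1)=-\vc{e}_d$, and call them $(t,x)$ again. The values of $\vr$, $\vu$, $\vv$ are not rescaled. The equation of continuity is unchanged, and the momentum equation becomes
\begin{equation}\label{L17}
Q^{-1}\big[\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)\big]+\Grad\tp=\Div\mathbb{S}(\Ds\vu)+Q^{-2}\vr\vc{g}.
\end{equation}
The domains converge to the half--space $\{x^d>0\}$, and $\Grad\vu-\Grad\vv\to0$ uniformly. Integrals are taken over the fluid domain. Equivalently, the integrands are extended by zero. Let
\[
\mathcal{C}=\{|t|<2R,\ |x|<2R,\ x^d>0\}.
\]
By \eqref{L13}, $\iint|\Grad\vv|^2\leq cMR^d$ on $\{|t|,|x|<2R\}$. By \eqref{L15}, $\tp$ is bounded in $L^1_{\rm loc}(\mathcal{C})$. Along a subsequence, $\vv\rightharpoonup\vw$ in $L^2(W^{1,2})$ with $\vw=0$ on $\{x^d=0\}$, $\tp\rightharpoonup\pi$ as measures in $\mathcal{C}$, and $W\rightharpoonup\Ov{W}$ in $L^2$. In the limit, \eqref{L15} reads
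\[
\Big\|\int\eta\,(\pi-1)\dt\Big\|_{L^2_x}\leq cR^{d/2}\int|\eta|\,\Ov{W}\dt\quad\mbox{for all}\ \eta .
\]
The Radon--Nikodym theorem for $L^2$--valued measures and \eqref{L16} show that $\pi\in L^2(\mathcal{C})$ and $\|\pi-1\|_{L^2}^2\leq cMR^d$. Set
\[
f=\Div\vw,\qquad G=\pi-\nu f .
\]
Then
\begin{equation}\label{L18}
\iint_{\mathcal{C}}\big(|\Grad\vw|^2+|G-1|^2\big)\leq cMR^d .
\end{equation}
Letting $Q\to\infty$ in \eqref{L17}, we get
\begin{equation}\label{L19}
\iint_{\mathcal{C}}(G-1)\Div\bfphi=\mu\iint_{\mathcal{C}}\Curl\vw\cdot\Curl\bfphi\quad\mbox{for all}\ \bfphi\in L^2(W^{1,2}_0).
\end{equation}

\medskip\noindent\emph{Step 1: Effective viscous flux.}
For small $\ep>0$, take a smooth $b:[0,1]\to[0,1]$ with $b=1$ on $[0,1-2\ep]$ and $b=0$ on $[1-\ep,1]$. Let $\Ov{b}$ and $f_\ep$ be weak limits of $b(\vr)$ and $b(\vr)\Div\vv$. We claim that
\begin{equation}\label{L20}
\nu f_\ep=-\Ov{b}\,G .
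\end{equation}
Following \cite{LI}, we test \eqref{L17} with $\eta(t)\xi(x)\mathcal{A}[b(\vr)]$. Here $\eta\xi\in C^\infty_c(\mathcal{C})$ and $\mathcal{A}[b]=\Grad\Delta^{-1}(\xi b)$. By Lemma \ref{L0}, $\partial_t\mathcal{A}[b(\vr)]$ is bounded in $L^2$ on compact sets. Hence the terms with $Q^{-1}$ tend to zero, and $\mathcal{A}[b(\vr)]\to\mathcal{A}[\Ov{b}]$ uniformly on compact sets. Thus
\[
\lim\iint\eta\xi^2b(\vr)(\tp-\nu\Div\vv)=\iint\eta\Big[\mu\,\Curl\vw\cdot(\Grad\xi\times\mathcal{A}[\Ov{b}])-G\,\Grad\xi\cdot\mathcal{A}[\Ov{b}]\Big].
\]
By \eqref{L19} with $\bfphi=\eta\xi\mathcal{A}[\Ov{b}]$, the right--hand side equals $\iint\eta\xi^2\,\Ov{b}\,G$. Since $b(\vr)\tp\leq p(1-\ep)/Q\to0$, this proves \eqref{L20}.

Next, $f_\ep\rightharpoonup f$ in $L^2$ as $\ep\to0$ along a sequence. Indeed, the function $b_1(\vr)=\vr\int_0^\vr(1-b(z))z^{-2}\,{\rm d}z$ satisfies $0\leq b_1\leq c\ep$, and Lemma \ref{L0} gives
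\[
(1-b(\vr))\Div\vu=-\partial_tb_1(\vr)-\Div(b_1(\vr)\vu).
\]
So $f-f_\ep\to0$ in distributions, while $f_\ep$ is bounded in $L^2$.

Let $\zeta\geq0$ be bounded and supported in $\{|t|,|x|\leq2R\}$. We have the pointwise inequality
\[
\nu|\Div\vv|^2\geq-2G\,b(\vr)\Div\vv-b(\vr)G^2/\nu .
\]
Combined with \eqref{L20}, it yields
\begin{equation}\label{L21}
\liminf\iint\zeta\,\nu|\Div\vv|^2\geq\frac1\nu\iint\zeta\,\Ov{b}\,G^2=-\iint\zeta Gf_\ep\ \longrightarrow\ -\iint\zeta Gf\quad\mbox{as}\ \ep\to0 .
\end{equation}
In particular, $\iint\Ov{b}\,G^2\leq cMR^d$. Since $1-\vr\leq b(\vr)+2\ep$ and $\Ov{b}\leq2\Ov{b}\,G^2+2|G-1|^2$, we also get
\begin{equation}\label{L22}
\limsup\iint_{|t|,|x|<2R}(1-\vr)\leq cMR^d .
\end{equation}

\medskip\noindent\emph{Step 2: Dissipation in the layer.}
We take
\[
\zeta=H(t/R)\,H(|x|/R)\,\omega(x^d),
\]
where $\omega(z)=1$ for $z\leq R^{1/3}$, $\omega(z)=0$ for $z\geq R^{2/3}$, and $\omega$ is affine in $\log z$ in between. Then $|\nabla_{t,x}\zeta|\leq cR^{-1/3}$, and $(1+x^d)|\Grad\zeta|\leq c/\log R$ for $x^d\geq-1$. Eventually $\vv=0$ on $\{x^d\leq-1,\ |x|<2R\}$. Hardy's inequality in $x^d$ therefore gives
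\begin{equation}\label{L23}
\iint\big(|\vv|^2+|\vw|^2\big)|\Grad\zeta|^2\leq\frac{cMR^d}{(\log R)^2}.
\end{equation}
Below, ${\rm Err}$ stands for quantities bounded in modulus by $cMR^d/\log R$.

We use the identity
\[
e(\vv)=\nu|\Div\vv|^2+\mu|\Curl\vv|^2+\mu\,\Div\big((\vv\cdot\Grad)\vv-\vv\,\Div\vv\big).
\]
By \eqref{L23}, the last term contributes ${\rm Err}$ when integrated against $\zeta$. Now \eqref{L13}, \eqref{L21} and weak lower semicontinuity give
\[
a'H_dR^d\geq\liminf\iint\zeta\,e(\vv)\geq\iint\zeta\big(\mu|\Curl\vw|^2-(G-1)f\big)-\iint\zeta f+{\rm Err}.
\]
The first integral on the right is ${\rm Err}$. This follows from \eqref{L19} with $\bfphi=\zeta\vw$, together with \eqref{L18} and \eqref{L23}.

For the second integral, we subtract \eqref{M1} from the divergence theorem for $\zeta\vu$:
\[
-\iint\zeta\,\Div\vu=\int\!\!\int_{\rm boundary}\zeta j\dS\dt+\iint(1-\vr)\big(\partial_t\zeta+\vu\cdot\Grad\zeta\big).
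\]
In the limit, the boundary integral is at least $j_*H_dR^d$. The last integral is ${\rm Err}$ by \eqref{L22} and \eqref{L23}. Altogether,
\[
a'\geq j_*-\frac{cM}{\log R}.
\]
As $c$, $M$ and $a'<j_*$ do not depend on $R$, this is false for large $R$. Proposition \ref{P1} is proved. \qed

\section{Bounded absorbing set -- proof of the main result}
\label{S}

\subsection{Case (A), and case (B) with $F>0$}

Take $\vh$ as in the last statement of Lemma \ref{L1}. In case (B) we put $a=0$.

In case (A) we have $\int_{\Gamma_i}\vh\cdot\vn\dS<F_i+\int_{\Gamma_i}j\dS$. Approximating the integrals of $j$ from below, we find a function
\[
a=\theta\sum_la_l\chi_l,\qquad0<\theta<1,
\]
satisfying \eqref{E1} with strict inequalities. Here the sum is finite, the $\Sigma_l$ are pairwise disjoint patches, and $0<a_l<\min_{\Sigma_l}j$. Each $\chi_l$ is supported in $\Sigma_l$, and is a sum of boundary values of spatial weights $\chi$ of one generation, centered at distinct points of the lattice of that generation.

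For all large $k$, $\chi_l$ is on $\partial\Omega$ a combination of lattice weights of generation $k$ with coefficients in $[0,1]$. The sum of all these weights is at most $1$ and vanishes for $y\geq\ell_k$. Summing the inequalities of Proposition \ref{P1}, we obtain for $\psi=H((t-t_0)/\tau_k)$, $t_0\geq2$,
\begin{equation}\label{S1}
\TT[\psi a\vn]\leq\theta\int\psi\int_{y<\ell_k}e(\vv)\dx\dt+c\,\ell_k^\delta\int_{|t-t_0|<3\tau_k}Y\dt+c\,\ell_k^{-3}\tau_k .
\end{equation}
In case (B) this is trivially true.

The dissipation near the boundary is not needed to control $\Lambda_\vh$. More precisely, for any $\ep>0$ and all sufficiently small $\ell$,
\begin{equation}\label{S2}
\intO{\Lambda_\vh|\vw|^2}\leq\vartheta\int_{y>\ell}e(\vw)\dx+\ep\intO{e(\vw)}\quad\mbox{for all}\ \vw\in W^{1,2}_0 .
\end{equation}
Otherwise there is a sequence of counterexamples with $\ell\to0$ and $\intO{e(\vw)}=1$. It converges weakly in $W^{1,2}_0$ and strongly in $L^2$, and its limit violates \eqref{M4}.

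Fix $\ep$ small compared with $1-\max\{\theta,\vartheta\}$, and combine \eqref{E2}, \eqref{S1}, \eqref{S2}. Let $t_i=i\tau_k$ and $\psi=\sum c_iH((t-t_i)/\tau_k)$, a finite sum with $c_i\geq0$ and $t_i\geq2$. There are $c_1>0$ and $k_1$ such that, for $k\geq k_1$,
\begin{equation}\label{S3}
-\int\psi'\LL\dt+2c_1\int\psi Y\dt\leq c\,\ell_k^\delta\sum_ic_i\int_{|t-t_i|<3\tau_k}Y\dt+c\,\ell_k^{-3}\tau_k\sum_ic_i .
\end{equation}

By \eqref{E3}, we can fix $\omega\in(0,1)$ with $2\omega\LL\leq c_1Y$. Given $T\geq2$, choose $c_i=\exp(\omega t_i)$ for $2\leq t_i\leq T+\tau_k$, and $c_i=0$ otherwise. Then $\psi\geq\exp(\omega t)$ on $[2,T]$, $\psi'\leq2\omega\psi$ on $[2,\infty)$, and $\psi'\leq c\ell_k^{-3}$ on $[1,2]$. Put
\[
\mathcal{Y}(T)=\int_2^T\exp(\omega t)Y\dt,\qquad Y_0=\int_1^2Y\dt .
\]
Since $\LL\geq0$, \eqref{S3} yields
\[
\mathcal{Y}(T)\leq c\,\ell_k^\delta\,\mathcal{Y}(T+4\tau_k)+c\,\ell_k^{-3}\big(\exp(\omega T)+Y_0\big)\quad\mbox{for all}\ T\geq2,\ k\geq k_1 .
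\]
We iterate this with $k=k_1,k_1+1,\dots$, assuming $k_1$ so large that $4\sum_{k\geq k_1}\tau_k\leq1$. The remainder tends to zero because $\mathcal{Y}(T+1)<\infty$. The series $\sum_k\ell_k^{-3}\prod_{k_1\leq i<k}(c\ell_i^\delta)$ converges by the ratio test. Hence $\mathcal{Y}(T)\leq c(\exp(\omega T)+Y_0)$, and so
\begin{equation}\label{S4}
\int_{T-1}^TY\dt\leq c\big(1+Y_0\exp(-\omega T)\big),\qquad T\geq3 .
\end{equation}
This proves \eqref{M6}.

Finally, both the energy in \eqref{M3} and its time derivative are bounded above by $cY$. The energy at time $t$ is thus at most $c\int_{t-1}^tY$ for a.a. $t\geq2$, and for all $t\geq2$ by weak lower semicontinuity. Therefore \eqref{M6} implies \eqref{M5}.

\subsection{Case (B) with $F=0$}

Admissibility implies $F\geq0$, so this is the only remaining case. Now $\Div\vh=0$, and \eqref{E2} with $a=0$ gives
\begin{equation}\label{S5}
\frac{\rm d}{{\rm d}t}\LL+c_1\|\Grad\vv\|_{L^2}^2\leq c_2,\qquad c_1>0 .
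\end{equation}
The pressure has disappeared from the inequality, and we recover it from the inflow. Note that $\Gin\neq\emptyset$, as $F=0$ and $\vu_b\cdot\vn\not\equiv0$. We claim that, for $T\geq1$,
\begin{equation}\label{S6}
\int_T^{T+4}\|\Grad\vv\|_{L^2}^2\dt\leq M\quad\Longrightarrow\quad\int_{T+2}^{T+3}\intO{p(\vr)}\dt\leq c(M).
\end{equation}

Take $\chi\in C^1_c(\Omega\cup\Gin)$, $0\leq\chi\leq1$, not identically zero on $\Gin$. Put $V=\intO{\chi^2(1-\vr)^2}$. By Lemma \ref{L0},
\[
V'\geq2J-c\sqrt V\,\|\vu\|_{W^{1,2}}\geq J-cV\|\vu\|^2_{W^{1,2}},\qquad2J=\int_{\Gin}\chi^2(1-\vr_b)^2|\vu_b\cdot\vn|\dS>0 .
\]
Gronwall's lemma gives $\intO{(1-\vr)}\geq V\geq2V_0$ on $[T+1,T+4]$, with $V_0=V_0(M)>0$.

Choose a smooth domain $\Omega'\Subset\Omega$ and $\varphi\in C^\infty_c(\Omega')$ with $0\leq\varphi\leq1$ and $|\Omega\cap\{\varphi\neq1\}|\leq V_0$. The function $f=\varphi(1-\vr)$ has mean $f_{\Omega'}\geq V_0/|\Omega|$ over $\Omega'$, and $\partial_tf=\Div(\varphi\vr\vu)-\vr\vu\cdot\Grad\varphi$. Let $\psi\geq0$ be a cut--off supported in $(T+1,T+4)$ and equal to $1$ on $[T+2,T+3]$. Testing the momentum equation with $\psi\mathcal{B}[f-f_{\Omega'}]$ on $\Omega'$ and using \eqref{B2}, we get
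\[
\frac{V_0}{|\Omega|}\int\psi\int_{\Omega'}p(\vr)\dx\dt\leq\int\psi\int_{\Omega'}(1-\vr)p(\vr)\dx\dt+c(M).
\]
Since $(1-\vr)p(\vr)\leq\ep p(\vr)+p(1-\ep)$, the left--hand side is bounded by $c(M)$. As in Lemma \ref{L2}, Ne\v cas' inequality on $\Omega$ shows that $\int\psi p(\vr)\dt$ differs from its mean by at most $c(M)$ in $L^2(\Omega)$. This proves \eqref{S6}.

Take $M=(4c_2+1)/c_1$. For a.a. $T$, there are two possibilities. If the hypothesis of \eqref{S6} fails, then $\LL(T+4)\leq\LL(T)-1$ by \eqref{S5}. If it holds, \eqref{E3} and \eqref{S6} give $\LL\leq c$ on a subset of $(T+2,T+3)$ of positive measure, and then $\LL(T+4)\leq c$ by \eqref{S5}. Thus
\[
\LL(T+4)\leq\max\{\LL(T)-1,\,c\},
\]
and $\LL$ is eventually bounded by a constant independent of the solution. Using \eqref{S5} and \eqref{S6} once more, we obtain \eqref{M6}, and hence \eqref{M5}. Theorem \ref{T1} is proved. \qed

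\section{Concluding remarks}
\label{C}

\subsection{Insufficient outflow -- proof of Theorem \ref{T2}}

Let $O=\int_{\partial\Omega}[\vu_b\cdot\vn]^+\dS$, and let $b\in C^1[0,1]$ with $0\leq b\leq1$. In Lemma \ref{L0} we use the spatial test function
\[
\eta+(1-\eta)\,\omega(y/s).
\]
Here $\eta\in C^1_c(\Gin)$, $0\leq\eta\leq1$, is extended constantly along normals, and $\omega$ is smooth and non--decreasing, with $\omega=0$ near $0$ and $\omega=1$ on $[1,\infty)$. By Hardy's inequality, $s^{-1}\int_{y<s}|\vv|\dx\leq c\sqrt s\,\|\Grad\vv\|_{L^2}$. Letting first $s\to0$ and then $\eta\nearrow1$, we obtain for all $T>1$
\begin{equation}\label{C1}
|\Omega|+\int_1^T\!\!\intO{\big(\vr b'(\vr)-b(\vr)\big)\Div\vu}\dt\geq(T-1)\Big(\int_{\Gin}b(\vr_b)|\vu_b\cdot\vn|\dS-O\max b\Big).
\end{equation}
The choice $b(\vr)=\vr$ gives $|\Omega|\geq-K(T-1)$. This excludes $K<0$.

If $K=0$ and $\vu_b\cdot\vn\not\equiv0$, then $O>0$. For small $\ep$, take $b$ with $b(\vr)=\vr$ on $[0,1-2\ep]$, $0\leq b'\leq1$, and $b\leq1-\ep$. The right--hand side of \eqref{C1} is at least $(T-1)\ep O$. On the left,
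\[
|\vr b'-b|\leq1_{\{\vr>1-2\ep\}}\leq\big(p(\vr)/p(1-2\ep)\big)^{1/2}.
\]
Therefore
\[
\liminf_{T\to\infty}\frac1T\int_1^T\Big[\|\vu\|^2_{W^{1,2}}+\intO{p(\vr)}\Big]\dt\geq\frac Oc\,\ep\sqrt{p(1-2\ep)} .
\]
By \eqref{GR}, the function $(1+p)^{1-\alpha}$ is Lipschitz and vanishes at $\vr=1$. Hence $1+p(1-2\ep)\geq\ep^{-3}/c$, and the right--hand side tends to infinity as $\ep\to0$. \qed

\subsection{Existence of solutions}

Theorem \ref{T1} is an estimate valid for all global weak solutions, and we do not address their existence. For $F\geq0$ we refer to \cite{CNY}, \cite{PWZ}, and to the discussion of the energy inequality in \cite{BFN}. For $F<0<K$, no existence theorem for general initial data seems to be available.

The class of solutions is, however, not empty in this range. Let the boundary data be smooth, with $\vr_b>0$ on $\Ov{\Gin}\neq\emptyset$ and $K>0$. Then there is a smooth $\vr:\Ov{\Omega}\to(0,1)$ with $\vr=\vr_b$ on $\Gin$ and $\int_{\partial\Omega}\vr\vu_b\cdot\vn\dS=0$. Extend $\vr\vu_b$ from $\partial\Omega$ to a smooth solenoidal field $\vc{m}$. The pair $(\vr,\vc{m}/\vr)$ is a classical stationary solution for the bounded force $\vc{g}$ defined by the momentum equation.

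\subsection{Open questions}

It is natural to ask whether $K>0$ alone implies \eqref{M5} and \eqref{M6}. Two restrictions separate our results from this statement.

The first is \eqref{GR}. It is used in Section \ref{LP} to exclude oscillations of the pressure on the time scale $1/Q$, on which the inflow layer relaxes. Laws with $\beta\leq3$, including the Carnahan--Starling law with $\beta=3$, are covered only by part (B) of Theorem \ref{T1}.

The second is admissibility, which matters only if $\partial\Omega$ is disconnected. It may fail when the viscosity is small and a large negative $K_i$ is compensated on another component. This is an evolutionary counterpart of Leray's flux problem. For steady incompressible flows, that problem was solved by Korobkov, Pileckas and Russo \cite{KPR} in plane and axially symmetric domains. To our knowledge it is open for general domains in $R^3$.

\end{document}
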